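\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Ricci Curvature and the Mixing Time of Geodesic Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
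\maketitle

\begin{abstract}
Mangoubi and Smith proved a dimension-free mixing bound for the geodesic walk under positive sectional curvature, and asked whether Ricci curvature suffices when the steps are long. We answer this question. Suppose that $\Ric\ge(d-1)\fm$ and $|\sec|\le\kappa\fm$. Then a step of random length contracts relative entropy by a factor $1-c\kappa^{-2/3}$, and the exponent $2/3$ is optimal. The walk mixes from every starting point in $\mathcal O^*(\kappa^{2/3})$ steps, in every dimension. If the root mean square sectional curvature is at most $\kappa^{3/4}\fm$, the bound becomes $\mathcal O^*(\sqrt\kappa)$, which is optimal up to logarithms among all methods that follow geodesics in slightly noisy directions. Ricci curvature by itself does not suffice. On a sphere with $\Ric\ge(d-1)/2$, every such method can need $\sqrt d/\log d$ steps. The walk can need a power of $d$ steps even when the Ricci curvature is pinched arbitrarily close to a constant.
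\end{abstract}

\section{Introduction}

Constrained statistical models lead to sampling problems on manifolds \cite{DHS}, and so do barrier methods for polytopes \cite{LV}. For Brownian motion, the geometric quantity that controls convergence is well understood. A positive lower bound on the Ricci curvature is equivalent to exponential contraction in Wasserstein distance \cite{vRS}. Random walks with very short steps inherit this contraction \cite{Oll}, but they need many steps.

The \emph{geodesic walk} of Mangoubi and Smith \cite{MS} takes long steps. It picks a uniformly random direction and follows the corresponding geodesic. If all sectional curvatures lie in $[\fm,\fM]$ with $\fm>0$, they show that it mixes in $\mathcal O^*(\fM/\fm)$ steps, whatever the dimension $d$. In their section ``Sectional or Ricci Curvature'' they ask whether such a result survives, for long steps, under the corresponding hypothesis on the Ricci curvature.

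There is good reason to expect that it does. Eberle and L\"orler \cite{EL} proved that geodesic motion with random velocity refreshment relaxes in $L^2$ at the optimal rate when the Ricci curvature is nonnegative. However, a cold start is exponentially far from equilibrium in $L^2$, so this gives a number of steps that is at least linear in $d$. A dimension-free bound calls for decay of entropy. In Euclidean space, with a convex potential, sharp entropy decay was recently proved for the underdamped Langevin diffusion by Lu \cite{Lu}, and for randomized Hamiltonian Monte Carlo by Mitra, Srinivasan, Wang and Wibisono \cite{MSWW}. We show that on a manifold the $L^2$ and entropy theories give different answers.

\subsection{Main Results}

Assume that $\Ric\ge(d-1)\fm>0$ and that the sectional curvatures, which may have either sign, are at most $\kappa\fm$ in absolute value. Let $\bar\kappa\fm$ bound their root mean square, as defined in Section \ref{sec:prelim}. One can always take $\bar\kappa=\kappa$. Put
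\begin{equation}\label{eq:Lambda}
\Lambda=\max\{\kappa^{1/2},\bar\kappa^{2/3}\}\le\kappa^{2/3}.
\end{equation}

Our first main result, Theorem \ref{thm:entropy}, is that one step of the walk with a suitable random length multiplies the relative entropy by at most $1-c/\Lambda$. Theorem \ref{thm:mixing} deduces that the Wasserstein mixing time from the worst starting point is
\[
\mathcal O\big(\Lambda\log(2\kappa/\epsilon)\big).
\]
The dimension does not appear. Compared with \cite{MS}, positive sectional curvature is replaced by positive Ricci curvature, and $\kappa$ is replaced by at most $\kappa^{2/3}$.

Our second main result is that both terms in \eqref{eq:Lambda} are real. Theorem \ref{thm:sphere} gives an explicit metric on the $d$-sphere with $\fm=1/2$, $\kappa=d$ and $\Lambda=\sqrt d$, on which the walk needs order $\sqrt d/\log d$ steps. This holds for every rule for choosing the lengths. It also holds for any method that knows the manifold and aims its geodesics deliberately, provided that the aim has a random error of inverse polynomial size. Thus the optimal number of steps is $\sqrt\kappa$, up to logarithms, on the class $\bar\kappa\le\kappa^{3/4}$. Theorem \ref{thm:barrier} shows that, without a restriction on $\bar\kappa$, the entropy contraction rate $\kappa^{-2/3}$ cannot be improved.

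The question of \cite{MS} can also be read with \emph{both} sectional bounds replaced by Ricci bounds. Our last main result, Theorem \ref{thm:einstein}, shows that the answer is then negative. For every $\delta>0$ there are manifolds with
\[
(1-\delta)(d-1)\le\Ric\le(1+\delta)(d-1)
\]
on which the walk needs a power of $d$ steps, even if its steps may be far longer than the diameter.

\begin{rem}
When $\bar\kappa>\kappa^{3/4}$ we determine the optimal one-step rate in terms of $\kappa$, but not the optimal mixing time. In terms of $\kappa$ alone, the worst-case mixing exponent lies between $1/2$ and $2/3$.
\end{rem}

\subsection{Proof Techniques}

The geodesic flow preserves entropy in phase space. Whatever entropy passes from the position to the velocity is erased when the velocity is resampled, so we must show that a definite fraction passes. As in \cite{Lu,MSWW}, we measure the transfer with an optimal transport map to equilibrium. To avoid differentiating this map in time, we use a single map on space-time. This device comes from Serre's work on divergence-free positive tensors \cite{Serre}.

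The new difficulty is the Hessian of the squared distance. Under nonnegative sectional curvature it is at most the identity, which is also the basis of Cabr\'e's elliptic estimates on manifolds \cite{Cabre}. Ricci curvature controls only its trace, while the velocities need not be isotropic. What we need is a bound on an exponential moment of this Hessian. We obtain it from a monotonicity formula along geodesics (Lemma \ref{lem:comparison}), which is where $\Lambda$ appears.

The lower bounds use conserved momenta. Positive Ricci curvature allows a family of circles to shrink in the direction in which volume grows, as in the examples of Nabonnand \cite{Nab} and Wei \cite{Wei}. In dimension $d$ we make them shrink by a factor $e^{c\sqrt d}$. A geodesic in a random direction is turned back once they have shrunk by a polynomial factor. A similar loss of aim obstructs acceleration in hyperbolic optimization \cite{HM,CB}. To pinch the Ricci curvature, we attach large spheres whose radii oscillate rapidly. This borrows Nash's spirals \cite{Nash}, and is in the spirit of Lohkamp's deformations that lower Ricci curvature \cite{Loh}.

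\subsection{List of Sections}
\begin{itemize}
\item Section \ref{sec:prelim} gives our assumptions and the standard results that we use.
\item Section \ref{sec:walk} defines the walk.
\item Section \ref{sec:comparison} proves the comparison inequality.
\item Sections \ref{sec:entropy} and \ref{sec:mixing} bound the entropy and the mixing time.
\item Section \ref{sec:lower} constructs the three examples.
\item Section \ref{sec:discussion} lists open problems.
\end{itemize}

\section{Assumptions and preliminaries}\label{sec:prelim}

\begin{itemize}
\item \textbf{Curvature assumptions:} $\M$ is a smooth, closed, connected Riemannian manifold of dimension $d\ge2$, with normalized volume $\Pi$. For a unit vector $v$, let $R_v=R(\cdot,v)v$. The eigenvalues of $R_v$ on $v^\perp$ are sectional curvatures. We assume that, for all unit $v$,
\begin{equation}\label{eq:assumption}
\tr R_v\ge(d-1)\fm>0,\qquad \|R_v\|_{\mathrm{op}}\le\kappa\fm,\qquad \|R_v\|_{\HS}^2\le(d-1)(\bar\kappa\fm)^2,
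\end{equation}
with $1\le\bar\kappa\le\kappa$. In the proofs of the upper bounds we rescale so that $\fm=1$.

\item \textbf{Entropy and distances:} We write $\KL$ for relative entropy, $\Ent(\mu)=\KL(\mu\|\Pi)$, and $W_1$ for the Wasserstein distance. When $\fm=1$, the diameter is at most $\pi$ by Myers' theorem. The Bishop--Gromov inequality \cite{Pet} and Talagrand's inequality \cite{OV} then give
\begin{equation}\label{eq:standard}
\Pi(B(x,\varrho))\ge(\varrho/\pi)^d\quad(\varrho\le\pi),\qquad W_1(\mu,\Pi)^2\le\frac{2\Ent(\mu)}{d-1}.
\end{equation}

\item \textbf{Gaussian estimates:} Let $\mathsf N$ be the standard Gaussian measure on $\mathbb R^d$, and let $\nu$ have mean $b$ and covariance $\Sigma$. Gaussians maximize differential entropy for given moments, so
\begin{equation}\label{eq:gauss1}
2\KL(\nu\|\mathsf N)\ge\E_\nu|v|^2-d-\log\det\Sigma\ge|b|^2.
\end{equation}
If $Y$ is symmetric, $\lambda>0$ and $I-\lambda Y$ is positive definite, the variational formula for entropy gives
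\begin{equation}\label{eq:gauss2}
\E_\nu\langle v,Yv\rangle\le\frac2\lambda\KL(\nu\|\mathsf N)-\frac1\lambda\log\det(I-\lambda Y).
\end{equation}

\item \textbf{Jacobi fields:} Let $x$ lie outside the cut locus of $y$. Write $H(x,y)$ for the Hessian of $\frac12\dist(\cdot,y)^2$ at $x$, and $\mathcal J(x,y)$ for the Jacobian determinant of $\exp_x$ at $\exp_x^{-1}y$. Let $\gamma:[0,1]\to\M$ be the minimizing geodesic from $y$ to $x$. In a parallel orthonormal frame put $R(t)=R(\cdot,\gamma')\gamma'$, and solve $J''+RJ=0$ with $J(0)=0$, $J'(0)=I$. Then $J(t)$ is invertible on $(0,1]$, the matrix $J'J^{-1}$ is symmetric, and
\[
H(x,y)=J'(1)J(1)^{-1},\qquad\mathcal J(x,y)=\mathcal J(y,x)=\det J(1).
\]

\item \textbf{Optimal transport:} We use the following results of McCann \cite{McC} and Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite[Sections 3 and 4]{CMS}. Let $\alpha,\beta$ be compactly supported probability densities on a complete connected manifold. There is a function $\Phi$, semiconcave near the support of $\alpha$, such that $F(z)=\exp_z(-\nabla\Phi(z))$ pushes $\alpha$ to $\beta$. It has a second order Taylor expansion almost everywhere. For $\alpha$-almost every $z$, the point $F(z)$ is outside the cut locus of $z$, the matrix $A(z)=H(z,F(z))-\Hess\Phi(z)$ is positive definite, and
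\begin{equation}\label{eq:MA}
\alpha(z)=\beta(F(z))\,\mathcal J(z,F(z))\det A(z).
\end{equation}

\item \textbf{Warped products:} Consider a metric $g_B+\sum_ih_i^2g_i$ on $B\times\prod_iF_i$, where $h_i$ is a positive function on $B$ and $(F_i,g_i)$ is a round $k_i$-sphere with Ricci curvature $\lambda_i$. Its Ricci tensor is block diagonal \cite{DU}. The block on $B$ and the eigenvalue on $F_i$ are
\begin{equation}\label{eq:warped}
\Ric_B-\sum_ik_i\frac{\Hess h_i}{h_i},\qquad
\frac{\lambda_i}{h_i^2}-\Delta_B\log h_i-\sum_jk_j\langle\nabla\log h_i,\nabla\log h_j\rangle .
\end{equation}
If $B$ is an interval and the spheres have radius one, the curvature operator is diagonal in an adapted frame. Its eigenvalues are $-h_i''/h_i$, $(1-h_i'^2)/h_i^2$ for $k_i\ge2$, and $-h_i'h_j'/(h_ih_j)$ for $i\ne j$.

Along a geodesic, $L_i=h_i|v_i|$ is constant, where $v_i$ is the component of the velocity tangent to $F_i$. The projection to $B$ moves as a particle in the potential $\frac12\sum_iL_i^2/h_i^2$.

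\item \textbf{Constants:} The letters $c,C$ denote positive absolute constants unless stated otherwise, and $\mathcal O^*$ hides logarithmic factors.
\end{itemize}

\section{The geodesic walk with random lengths}\label{sec:walk}

\begin{algorithm}[H]
\caption{Geodesic walk with length scale $T$}\label{alg:walk}
\flushleft
\textbf{input:} $X_0\in\M$, $T>0$, number of steps $N$.\\
\textbf{output:} $X_1,\dots,X_N$.
\begin{algorithmic}[1]
\For{$i=0,\dots,N-1$}
\State Draw a standard Gaussian vector $G_i$ in the tangent space at $X_i$.
\State Draw $t_i$ uniformly from $[0,\tau]$, where $\tau=T/\sqrt d$.
\State Set $X_{i+1}=\exp_{X_i}(t_iG_i)$.
\EndFor
\end{algorithmic}
\end{algorithm}

We write $\K$ for the transition kernel. The direction of $G_i$ is uniform and independent of the length $t_i|G_i|$, which for large $d$ is nearly uniform on $[0,T]$. This is therefore the walk of \cite{MS} with independent random lengths, a variant allowed there. Randomizing the length prevents resonances: on a small round sphere, a fixed length may equal the circumference.

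Let $\mu$ have a smooth positive density. Run the geodesic flow $(x_t,v_t)$ from $x_0\sim\mu$ and a standard Gaussian $v_0$. Let $\rho_t$ be the density of $x_t$ with respect to $\Pi$, and let $\nu_{x,t}$ be the law of $v_t$ given $x_t=x$. Define
\[
e(x,t)=\KL(\nu_{x,t}\|\mathsf N),\qquad h(t)=\int e(x,t)\rho_t(x)\dd\Pi(x),\qquad\bar h=\frac1\tau\int_0^\tau h(t)\dd t.
\]
The flow preserves $\Pi(\mathrm dx)\mathsf N(\mathrm dv)$ by Liouville's theorem. In particular, $\Pi$ is stationary for $\K$. The chain rule for entropy gives
\begin{equation}\label{eq:balance}
\Ent(\mu)=\Ent(\rho_t\Pi)+h(t)\qquad\text{for all }t.
\end{equation}
Since $\mu\K$ is the average of $\rho_t\Pi$ over $[0,\tau]$, convexity gives
\begin{equation}\label{eq:drop}
\Ent(\mu\K)\le\Ent(\mu)-\bar h .
\end{equation}

\section{A comparison inequality under Ricci curvature}\label{sec:comparison}

The classical inequality under $\Ric\ge d-1$ is
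\[
\tr(H-I)+\log\mathcal J\le-\tfrac12(d-1)\dist(x,y)^2.
\]
We need to replace the trace by the larger quantity that appears in \eqref{eq:gauss2}.

\begin{lemma}\label{lem:comparison}
Assume \eqref{eq:assumption} with $\fm=1$, and let $\lambda=1/(7\Lambda)$. Let $x$ lie outside the cut locus of $y$, and put $r=\dist(x,y)$ and $Y=H(x,y)-I$. Then $\lambda Y\le\frac12I$, and
\[
-\frac1\lambda\log\det(I-\lambda Y)+\log\mathcal J(x,y)\le-\frac{d-1}4r^2 .
\]
\end{lemma}

\begin{proof}
Put $Y(t)=tJ'(t)J(t)^{-1}-I$. Then $Y(t)=\mathcal O(t^2)$ near zero and $Y(1)=Y$. The Jacobi equation gives
\begin{equation}\label{eq:riccati}
tY'+Y+Y^2+t^2R=0,\qquad\log\mathcal J=\int_0^1\frac{\tr Y(t)}t\dd t .
\end{equation}
The sectional curvature is at least $-\kappa$, and $z\coth z\le1+z$. The Hessian comparison theorem therefore gives $Y(t)\le\sqrt\kappa\,rt\,I\le\pi\sqrt\kappa\,I$, so $\lambda Y(t)\le\frac12I$.

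We pass from the trace to the log-determinant over the last part of the geodesic. Define
\[
g(a,z)=-\frac1a\log(1-az),\qquad g(0,z)=z,\qquad a(t)=\max\Big\{0,\lambda-\frac{1-t}2\Big\}.
\]
The function $g$ is smooth where $az<1$. Since $\log(1-az)\le-az$,
\begin{equation}\label{eq:gderiv}
\partial_zg=\frac1{1-az},\qquad
\partial_ag=\frac{\log(1-az)}{a^2}+\frac z{a(1-az)}\le\frac{z^2}{1-az}.
\end{equation}
Put $\Psi(t)=\tr g(a(t),Y(t))$ and $Q(t)=\tr\big[Y^2(I-aY)^{-1}\big]\ge0$. We have the scalar identity
\[
z-\frac{z+z^2}{1-az}=-(1+a)\frac{z^2}{1-az}.
\]
Together with \eqref{eq:riccati} and \eqref{eq:gderiv}, it shows that for almost every $t$,
\begin{align*}
\Psi'+\frac{\tr Y}t
&\le a'Q-\frac{1+a}tQ-t\tr\big[R(I-aY)^{-1}\big]\\
&\le-\frac Q2-t\tr R+a\,\|R\|_{\HS}\,\|Y(I-aY)^{-1}\|_{\HS}.
\end{align*}
The second line uses $a'\le\frac12$ and $(I-aY)^{-1}=I+aY(I-aY)^{-1}$.

Since $aY\le\frac12I$, we have $\|Y(I-aY)^{-1}\|_{\HS}^2\le2Q$. The last term above is thus at most $Q/2+a^2\|R\|_{\HS}^2$. By \eqref{eq:assumption},
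\[
\Psi'+\frac{\tr Y}t\le-t(d-1)r^2+a^2(d-1)\bar\kappa^2r^4 .
\]
Integrate over $[0,1]$, using $\Psi(0)=0$, $\int a^2=\frac23\lambda^3$ and $r\le\pi$. This gives
\[
\Psi(1)+\log\mathcal J\le-(d-1)r^2\Big(\frac12-\frac{2\pi^2}3\lambda^3\bar\kappa^2\Big).
\]
Finally, $\lambda^3\bar\kappa^2\le7^{-3}$, so the bracket exceeds $\frac14$.
\end{proof}

\section{Contraction of Entropy}\label{sec:entropy}

\begin{thm}\label{thm:entropy}
Assume \eqref{eq:assumption}. For every $T>0$ and every probability measure $\mu$ on $\M$,
\[
\Ent(\mu\K)\le\Big(1-\frac1K\Big)\Ent(\mu),\qquad K=34\Lambda+\frac{316}{\fm T^2}.
\]
\end{thm}

\begin{proof}
Take $\fm=1$ and $\Ent(\mu)<\infty$. We may assume that $\mu$ has a smooth positive density. Indeed, running the heat flow for a short time does not increase $\Ent(\mu)$, and $\Ent(\mu\K)$ is lower semicontinuous. By \eqref{eq:drop}, it suffices to prove $\Ent(\mu)\le K\bar h$.

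\medskip\noindent\textbf{The space-time transport.}
Let $w(t)=\frac2\tau\sin^2(\pi t/\tau)$ on $[0,\tau]$. This is a log-concave probability density that vanishes at both ends. On $\M\times\mathbb R$, with the product metric, consider
\[
\alpha=\rho_t(x)w(t)\,\Pi(\mathrm dx)\dd t,\qquad\beta=w(t)\,\Pi(\mathrm dx)\dd t .
\]
Let $\Phi$, $F$ and $A$ be as in Section \ref{sec:prelim}. Write $F(x,t)=(y,t')$ and $r=\dist(x,y)$. Then
\[
\nabla\Phi=(\xi,t-t')\ \text{ with }|\xi|=r,\qquad
\Hess\Phi=\begin{pmatrix}I+Y&0\\0&1\end{pmatrix}-A,
\]
where $Y=H(x,y)-I$. Under $\alpha$, both $t$ and $t'$ have density $w$, so
\begin{equation}\label{eq:times}
\int\big(\log w(t')-\log w(t)\big)\dd\alpha=0 .
\end{equation}
By \eqref{eq:MA}, $\mathcal J(x,y)\det A=\rho_t(x)w(t)/w(t')$. Hence
\begin{equation}\label{eq:entropyid}
\int\log\big(\mathcal J(x,y)\det A\big)\dd\alpha=\int_0^\tau w(t)\Ent(\rho_t\Pi)\dd t .
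\end{equation}

\medskip\noindent\textbf{A pointwise upper bound.}
For a tangent vector $v$ put $\hat v=(v,1)$, and define
\[
S(x,t)=\E_{\nu_{x,t}}\Hess\Phi(\hat v,\hat v).
\]
Let $b$ and $\Sigma$ be the mean and covariance of $\nu_{x,t}$. The matrix $\Theta=\E_{\nu_{x,t}}[\hat v\otimes\hat v]$ has determinant $\det\Sigma>0$. Applying $z\ge1+\log z$ to the eigenvalues of $A^{1/2}\Theta A^{1/2}$ gives
\[
\tr(A\Theta)\ge d+1+\log\det A+\log\det\Sigma .
\]
Take $\lambda=1/(7\Lambda)$. By \eqref{eq:gauss1}, \eqref{eq:gauss2} and Lemma \ref{lem:comparison}, we have $\alpha$-almost everywhere
\begin{align}
S&=\E\langle v,Yv\rangle+\E|v|^2+1-\tr(A\Theta)\notag\\
&\le\frac2\lambda e-\frac1\lambda\log\det(I-\lambda Y)+2e-\log\det A\notag\\
&\le\Big(2+\frac2\lambda\Big)e-\log(\mathcal J\det A)-\frac{d-1}4r^2.\label{eq:pointwise}
\end{align}

\medskip\noindent\textbf{An integrated lower bound.}
Each curve $t\mapsto(x_t,t)$ is a geodesic of $\M\times\mathbb R$, so $\phi(t)=\Phi(x_t,t)$ is semiconcave. The singular part of its distributional second derivative is nonpositive. Writing $\phi''$ for the absolutely continuous part, we get
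\[
-\int_0^\tau w'\phi'\dd t\le\int_0^\tau w\phi''\dd t .
\]
The law of $x_t$ has a density. By Fubini's theorem, almost every trajectory is therefore at a point of second order differentiability of $\Phi$ for almost every $t$. At almost all such times,
\[
\phi'=\langle\xi,v_t\rangle+t-t',\qquad\phi''=\Hess\Phi(\hat v_t,\hat v_t).
\]
We may take expectations, because $\nabla\Phi$ is bounded and $\Hess\Phi$ is bounded above. This gives
\[
\int\frac{w'(t)}{w(t)}(t'-t)\dd\alpha-\int\frac{w'}w\langle\xi,b\rangle\dd\alpha\le\int S\dd\alpha .
\]
The first integral is nonnegative, by \eqref{eq:times} and the concavity of $\log w$. For the second, $|b|^2\le2e$ gives
\[
\frac{w'}w\langle\xi,b\rangle\le\frac{d-1}4r^2+\frac2{d-1}\Big(\frac{w'}w\Big)^2e .
\]

\medskip\noindent\textbf{Combining the bounds.}
The terms in $r^2$ cancel against \eqref{eq:pointwise}. With \eqref{eq:entropyid} we obtain
\[
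\int_0^\tau w\Ent(\rho_t\Pi)\dd t\le\Big(2+\frac2\lambda\Big)\int_0^\tau wh\dd t+\frac2{d-1}\int_0^\tau\frac{w'^2}wh\dd t .
\]
Add $\int wh$ to both sides and use \eqref{eq:balance}. Since $w\le2/\tau$, $w'^2/w\le8\pi^2/\tau^3$ and $\tau^2=T^2/d$,
\[
\Ent(\mu)\le\Big(6+\frac4\lambda+\frac{16\pi^2d}{(d-1)T^2}\Big)\bar h\le K\bar h .\qedhere
\]
\end{proof}

\section{Bounding the Mixing Time}\label{sec:mixing}

By Pinsker's inequality, Theorem \ref{thm:entropy} gives total variation error at most $\epsilon$ once $N\ge K\log(\Ent(\mu)/\epsilon^2)$. A point mass has infinite entropy, so we compare it with a very small ball. The comparison uses the parallel transport coupling of \cite{MS}. This coupling may now expand distances, but we can afford that.

\begin{thm}\label{thm:mixing}
Assume \eqref{eq:assumption}, and let $\Lambda^{-1/2}\le T\sqrt{\fm}\le1$. For $0<\epsilon<1$,
\[
\sup_{x\in\M}W_1\big(\K^N(x,\cdot),\Pi\big)\le\frac\epsilon{\sqrt{\fm}}\qquad\text{whenever }N\ge C\Lambda\log\frac{2\kappa}\epsilon .
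\]
\end{thm}

\begin{proof}
Take $\fm=1$, so that $K\le350\Lambda$. Couple steps from $x$ and $x'$ by using the same time and transporting $G$ along a minimizing geodesic between them. The intermediate geodesics form a variation. Its Jacobi fields, in arclength, satisfy $J'(0)=0$ and $|J''|\le\kappa|J|$. A step of length $\ell$ therefore multiplies the distance by at most $\cosh(\sqrt\kappa\,\ell)$. Since $\ell\le|G|/\sqrt d$, Gaussian concentration gives
\[
\E\cosh(\sqrt\kappa\,\ell)\le\exp\Big(\sqrt\kappa+\frac\kappa{2d}\Big)\le e^{2\kappa}.
\]

Let $\mu$ be uniform on the ball about $x$ of radius $\varrho=\frac\epsilon2e^{-2\kappa N}$. The coupling gives $W_1(\K^N(x,\cdot),\mu\K^N)\le\epsilon/2$. By \eqref{eq:standard}, $\Ent(\mu)\le d\log(\pi/\varrho)$. Theorem \ref{thm:entropy} and \eqref{eq:standard} now give
\[
W_1(\mu\K^N,\Pi)^2\le\frac{2d}{d-1}e^{-N/K}\log\frac\pi\varrho\le4e^{-N/K}\Big(\log\frac{2\pi}\epsilon+2\kappa N\Big).
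\]
We have $Ne^{-N/(2K)}\le2K\le700\kappa$. The right side is thus at most $\epsilon^2/4$ when $N\ge C\Lambda\log(2\kappa/\epsilon)$ and $C$ is large enough.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{A stretched sphere}\label{sec:sphere}

Our first lower bound applies to a large class of methods.

\begin{defn}
A \emph{$\Gamma$-noisy geodesic method} produces points $X_0,X_1,\dots$ as follows. At stage $i\ge1$ it selects an earlier point $X_j$. It then draws a unit vector $U_i$ at $X_j$ from a law that may depend on the past and satisfies
\[
\mathbb P\big(|\langle U_i,\mathbf e\rangle|\le a\mid\text{past}\big)\le\Gamma a\qquad\text{for all unit vectors $\mathbf e$ and all }a>0 .
\]
Finally it chooses any point $X_i$ on the complete geodesic through $(X_j,U_i)$. All choices may use full knowledge of $\M$.
\end{defn}

For $d\ge3$, uniform directions give $\Gamma=\sqrt d$. More generally, let $U_i$ be the direction of $v+\eta G/\sqrt d$, where $v$ is a chosen vector with $|v|\le1$, $G$ is standard Gaussian and $0<\eta\le1$. Conditioning on the part of $G$ orthogonal to $\mathbf e$ shows that $\Gamma=2\sqrt d/\eta$ is valid. So the class includes partial momentum refreshment and adaptive choices of length.

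Let $n$ be large and $1\le s\le\sqrt n/4$. Let $B_{n,s}$ be the sphere $S^{n+2}$ with the metric
\[
\mathrm dr^2+\sin^2r\;g_{S^n}+f(r)^2\mathrm d\theta^2,\qquad f=\cos r\;e^{su},\qquad u=\cos^2r,\qquad0\le r\le\frac\pi2 .
\]
This metric is smooth. In the coordinates $z=\cos r\,(\cos\theta,\sin\theta)$, it is the round metric plus $|z|^{-2}(e^{2s|z|^2}-1)(z_1\mathrm dz_2-z_2\mathrm dz_1)^2$.

Let $e_r,e_\theta$ be the unit coordinate vectors, and let $e_S$ be any unit vector tangent to $S^n$. By Section \ref{sec:prelim}, the eigenvalues of the curvature operator equal $1$, except on $e_r\wedge e_\theta$ and $e_S\wedge e_\theta$. There they are, respectively,
\[
K_1=1+2s\cos2r-4s\sin^2r-s^2\sin^22r,\qquad K_2=1+2su .
\]
Thus $|K_1-1|\le7s^2$, and the Ricci eigenvalues are
\begin{equation}\label{eq:ricB}
\Ric(e_r)=n+K_1,\qquad\Ric(e_S)=n+K_2,\qquad\Ric(e_\theta)=n+K_1+2nsu .
\end{equation}

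Under $\Pi$, the variable $u$ has density proportional to $(1-u)^{(n-1)/2}e^{su}$. The logarithmic derivative of this density is at most $-n/3$, so $\E_\Pi u\le3/n$. The function $\sqrt u=\cos r$ is $1$-Lipschitz, and $\log f\le su$. We conclude that, as $n\to\infty$,
\begin{equation}\label{eq:far}
\mathbb P\big(\log f(X)\ge s/2\big)\to1\quad\Longrightarrow\quad
\begin{cases}\|\mathrm{Law}(X)-\Pi\|_{\mathrm{TV}}\to1,\\ \liminf W_1(\mathrm{Law}(X),\Pi)\ge1/\sqrt2 .\end{cases}
\end{equation}

\begin{thm}\label{thm:sphere}
For all large $d$ there is a metric on $S^d$ satisfying \eqref{eq:assumption} with $\fm=\frac12$, $\kappa=d$ and $\bar\kappa=2\sqrt d$, and a starting point $X_0$, with the following properties.
\begin{enumerate}
\item If $N\le\sqrt d/(9\log(d\Gamma))$, every $\Gamma$-noisy geodesic method has
\[
W_1(\mathrm{Law}(X_N),\Pi)\ge\tfrac12,\qquad\|\mathrm{Law}(X_N)-\Pi\|_{\mathrm{TV}}\ge1-o(1).
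\]
\item A geodesic walk with uniform directions and independent, identically distributed lengths $\ell$ has $W_1(\mathrm{Law}(X_N),\Pi)\ge\frac12$ whenever $N\,\E\ell^2\le\frac14$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $n=d-2$ and $s=\sqrt n/4$. By \eqref{eq:ricB}, $\Ric\ge n+1-7s^2\ge(d-1)/2$. Also $|\sec|\le1+7s^2\le d/2$. The operator $R_v$ is the sum of an operator of norm at most $1+2s$ and a rank one operator of norm at most $7s^2$, both vanishing on $v$. Hence
\[
\|R_v\|_{\HS}\le(1+2s)\sqrt{d-1}+7s^2\le\sqrt{d(d-1)}
\]
for large $d$. This verifies \eqref{eq:assumption}. Start at a point with $r=0$, where $\log f=s$.

(1) The Killing field $\partial_\theta$ has length $f$, and its inner product with the velocity is constant along a geodesic. Therefore
\[
f(X_i)\ge f(X_j)\,|\langle U_i,e_\theta\rangle| ,
\]
however far the geodesic is followed. With probability at least $1-N/d$, all $N$ of these inner products exceed $1/(d\Gamma)$ in absolute value. In that case $\log f(X_N)\ge s-N\log(d\Gamma)\ge s/2$, and \eqref{eq:far} applies.

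(2) The eigenvalues of $\Hess u$ are $-2\cos2r$, $-2\cos^2r$ and $\sin2r\,(\tan r+s\sin2r)$. All are at least $-2$. The initial direction has mean zero, so one step lowers $\E u$ by at most $\E\ell^2$. Thus $\E\sqrt{u(X_N)}\ge\E u(X_N)\ge\frac34$, while $\E_\Pi\sqrt u\to0$.
\end{proof}

\begin{rem}
Here $\Lambda=\sqrt d=\sqrt\kappa$, so part (1) matches Theorem \ref{thm:mixing} up to logarithms. Now suppose that $\E\ell^2\le C(\E\ell)^2$, as for uniform or exponential lengths. The two parts together show that the expected distance travelled before mixing is at least $c\,d^{1/4}/\sqrt{\log d}$. Theorem \ref{thm:mixing} with $T=(\fm\Lambda)^{-1/2}$ attains this as well, up to logarithms. In contrast, randomized Hamiltonian Monte Carlo relaxes in $L^2$ on the same manifold after travelling a bounded distance \cite{EL}.
\end{rem}

\subsection{The exponent $2/3$}

The next example has a thin layer that almost no geodesic started just in front of it can cross.

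\begin{thm}\label{thm:barrier}
For every large $\kappa$ there are a manifold satisfying \eqref{eq:assumption} with $\bar\kappa=\kappa$, and a measure $\mu$ with $0<\Ent(\mu)<\infty$, such that the following holds. After one geodesic step from $\mu$ in a uniform direction, with any rule for the length, the resulting law $\mu'$ satisfies
\[
\Ent(\mu')\ge(1-C\kappa^{-2/3})\Ent(\mu).
\]
\end{thm}

\begin{proof}
Fix a smooth function $\chi\ge0$, compactly supported in $(0,1)$ and symmetric about $\frac12$, with $\int\chi^2=0.45$ and $(\int\chi)^2\ge0.4$. Let $\delta>0$ be small and $r_0=\pi/4$. Define $\psi$ and $a$ by
\[
\psi(r)=\sqrt\delta\int_{-\infty}^{(r-r_0)/\delta}\chi,\qquad a''=-(1+2\psi'^2)a,\qquad a(0)=0,\quad a'(0)=1 .
\]
Then $a=\sin r$ for $r\le r_0$. The function $q=a'/a$ satisfies $q(r_0)=1$ and $q'=-1-q^2-2\psi'^2$. Using the symmetry of $\chi$,
\begin{equation}\label{eq:layer}
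q(r_0+\delta)=0.1+\mathcal O(\delta),\qquad\int_{r_0}^{r_0+\delta}q=0.55\,\delta+\mathcal O(\delta^2),\qquad\psi(r_0+\delta)^2\ge0.4\,\delta .
\end{equation}
Let $r_1>r_0+\delta$ be the first zero of $a'$, and extend $a$ and $\psi$ to $[0,2r_1]$ by reflection. We obtain a smooth metric
\[
\mathrm dr^2+a^2g_{S^n}+\delta e^{2\psi}g_{S^n}+\delta e^{-2\psi}g_{S^n}
\]
on $S^{n+1}\times S^n\times S^n$, of dimension $d=3n+1$. We fix $\delta$ and let $n\to\infty$.

\medskip\noindent\textbf{Curvature.}
We have $|\psi'|\le C\delta^{-1/2}$ and $|\psi''|\le C\delta^{-3/2}$, so $|\sec|\le C\delta^{-3/2}$. By \eqref{eq:warped}, the radial Ricci curvature is exactly $n$. The quantity $a^2+a'^2$ is nonincreasing on $[0,r_1]$, so it is at most $1$. Hence the Ricci curvature on the first sphere is at least $n$. On the other two spheres it is at least
\[
\frac{n-1}{2\delta}-C\delta^{-3/2}-Cn\delta^{-1/2}\ge n .
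\]
So \eqref{eq:assumption} holds with $\fm=\frac13$ and $\bar\kappa=\kappa$, if $\delta=C\kappa^{-2/3}$ with $C$ large enough.

\medskip\noindent\textbf{The barrier.}
Let $\mu$ be $\Pi$ conditioned on $r_0-\delta/10\le r\le r_0$. With probability $1-o(1)$, a uniform unit vector has squared length $\frac13+o(1)$ along each of the three spheres. Suppose that its geodesic reaches $r_0+\delta$. By conservation of the three momenta and \eqref{eq:layer}, its squared speed there is at least
\[\tfrac13\big(e^{-1.3\delta-\mathcal O(\delta^2)}+2\cosh(2\sqrt{0.4\,\delta})\big)-o(1)=1+0.1\,\delta-\mathcal O(\delta^2)-o(1)>1 .
\]
This is impossible. So $\mu'(E)=1-o(1)$ for $E=\{r\le r_0+\delta\}$.

\medskip\noindent\textbf{Entropy.}
Under $\Pi$, the density of $r$ is proportional to $a^n$. Therefore
\begin{align*}
\Ent(\mu)&=n\log\frac{a(r_1)}{a(r_0)}+o(n),\\
\Ent(\mu')&\ge\mu'(E)\log\frac1{\Pi(E)}-\log2=n\log\frac{a(r_1)}{a(r_0+\delta)}+o(n).
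\end{align*}
The two logarithms on the right differ by $\mathcal O(\delta)$, by \eqref{eq:layer}. The second equals $\frac12\log(1+q(r_0+\delta)^2)$, which is at least $0.004$. For large $n$, the ratio of the entropies is thus at least $1-C\delta$.
\end{proof}

\subsection{Pinched Ricci curvature}

On $B_{n,s}$, the Ricci curvature is large in the direction $e_\theta$ only. We remove this excess by adding large spheres. Doing so breaks the rotational symmetry, but an approximate conservation law survives.

\begin{thm}\label{thm:einstein}
For every $\delta>0$ there is a sequence of closed manifolds of dimensions $d\to\infty$ with
\[
(1-\delta)(d-1)\le\Ric\le(1+\delta)(d-1),
\]
and starting points $X_0$, with the following property. Every geodesic walk with fresh uniform directions and arbitrary lengths at most $d^{1/4}$ has, for all $N\le d^{1/70}$,
\[
\|\mathrm{Law}(X_N)-\Pi\|_{\mathrm{TV}}\ge1-o(1),\qquad W_1(\mathrm{Law}(X_N),\Pi)\ge d^{-1/2}.
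\]
\end{thm}

These manifolds have diameter $\mathcal O(1)$. So the theorem excludes every mixing bound that is polylogarithmic in $d/\epsilon$ and otherwise depends only on the Ricci pinching.

\begin{proof}
Fix $\delta\le1/7$. We obtain the pinching $1\pm4\delta$, which suffices. In this proof constants may depend on $\delta$, and $n$ is large. Put
\[
s=\delta\sqrt n,\qquad B=B_{n,s},\qquad w=su,\qquad\omega=n^{15},\qquad k=\omega^2 .
\]
Note that $f=\sqrt{w/s}\,e^w$.

\medskip\noindent\textbf{Construction.}
Choose a smooth $\chi$, compactly supported in $(-1,1)$, with $\sum_{j\in\mathbb Z}\chi(t-j)^2=1$. Choose a smooth $p$ with $0\le p(t)\le\sqrt t$, with $p=0$ on $[0,\delta/2]$, and with $p(t)=\sqrt t$ for $t\ge\delta$. For $0\le j\le\lceil s\rceil$ let
\[
m_j=\lceil\omega e^j\rceil,\qquad c_j(r)=\frac{\sqrt{2n}\;p(w)\,\chi(w-j)\,f}{m_j}.
\]
Define two complex functions on $B$ by
\[
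\zeta_0=\sum_{j\text{ even}}c_je^{\mathrm im_j\theta},\qquad\zeta_1=\sum_{j\text{ odd}}c_je^{\mathrm im_j\theta}.
\]
They are smooth, because they vanish near $\{u=0\}$. The terms in each sum have disjoint supports, so
\begin{equation}\label{eq:spiral}
|\mathrm d\zeta_0|^2+|\mathrm d\zeta_1|^2=\sum_jc_j'^2\,\mathrm dr^2+2n\,p(w)^2f^2\,\mathrm d\theta^2 .
\end{equation}
On the support of $c_j$, the ratio $m_j/e^w$ is comparable to $\omega$. Hence $c_j$ and its first two derivatives with respect to $w$ are at most $Cn^{3/4}/\omega$, and $m_j^2c_j/f^2\le Cn^{3/4}\omega$. Also $|\nabla w|\le s$ and $|\Delta_Bw|\le Cns$. It follows that, for $l=0,1$,
\begin{equation}\label{eq:zeta}
|\zeta_l|,\ |\partial_r\zeta_l|\le n^2/\omega,\qquad|\Delta_B\zeta_l|\le Cn^{3/4}\omega .
\end{equation}

Let $\psi_1,\dots,\psi_8$ be the functions $\pm\operatorname{Re}\zeta_l/\sqrt{2k}$ and $\pm\operatorname{Im}\zeta_l/\sqrt{2k}$. Their sum is zero. Let $(F,g_F)$ be the round $k$-sphere with Ricci curvature $n+1$, and set
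\[
\M=B\times F^8,\qquad g=g_B+\sum_{i=1}^8e^{2\psi_i}g_F,\qquad d=n+2+8k .
\]
Since $\sum\psi_i=0$, the uniform measure on $\M$ projects to the uniform measure on $B$. So \eqref{eq:far} holds on $\M$.

\medskip\noindent\textbf{Curvature.}
By \eqref{eq:warped} and \eqref{eq:zeta}, the Ricci curvature on the $i$th copy of $F$ is
\[
(n+1)e^{-2\psi_i}-\Delta_B\psi_i=n+\mathcal O(n^{3/4}).
\]
On $B$ the Ricci tensor is
\[
\Ric_B-k\sum_i\mathrm d\psi_i^2=\Ric_B-|\mathrm d\zeta_0|^2-|\mathrm d\zeta_1|^2 .
\]
By \eqref{eq:spiral}, the term $2nw$ in \eqref{eq:ricB} is replaced by $2n(w-p(w)^2)\in[0,2n\delta]$. The radial eigenvalue changes by $o(1)$. Also $|K_1-1|\le7s^2\le\delta n$ and $|K_2-1|\le2s$. Thus every Ricci eigenvalue of $g$ lies within $4\delta(n+1)$ of $n+1$.

The metric in the theorem is $\frac{n+1}{d-1}g$. We continue to compute with $g$.

\medskip\noindent\textbf{One step.}
Start from a point with $r>0$ and $u\ge\frac12$, and mark initial values with a subscript $0$. Represent the direction by a standard Gaussian velocity $G$, with components $G_r,G_\theta,G_S,G_1,\dots,G_8$. With probability at least $1-C/n$,
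\begin{equation}\label{eq:good}
|G_\theta|\ge\frac1n,\quad G_r^2+G_\theta^2\le\sqrt n,\quad\frac n2\le|G_S|^2\le2n,\quad\big||G_i|^2-k\big|\le n\sqrt k\ \ (1\le i\le8).
\end{equation}
Assume \eqref{eq:good}. Then $|G|^2\ge d/2$. An allowed step therefore follows the geodesic with velocity $G$ for a time at most $d^{1/4}\le2\sqrt\omega$.

The projection to $B$ moves in the potential $P/2$, where
\[
P(r,\theta)=\sum_i|G_i|^2\big(e^{-2(\psi_i(r,\theta)-\psi_{i,0})}-1\big).
\]
We have $|\psi_i|,|\partial_r\psi_i|\le n^2/(\omega\sqrt k)$. Expand the exponentials, and use $\sum\psi_i=0$ to replace $|G_i|^2$ by $|G_i|^2-k$ in the linear term. This gives
\begin{equation}\label{eq:P}
|P|+|\partial_rP|\le Cn^3/\omega .
\end{equation}
Since $P$ depends only on $(r,\theta)$, the angular momentum $L=|G_S|\sin r_0$ on $S^n$ is conserved. With $p_\theta=f^2\dot\theta$, conservation of energy reads
\begin{equation}\label{eq:energy}
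\dot r^2+\frac{L^2}{\sin^2r}+\frac{p_\theta^2}{f^2}=G_r^2+G_\theta^2+|G_S|^2-P\le|G_S|^2+\sqrt n+1\le3n .
\end{equation}
In particular, $r$ stays positive and $\sin^2r\ge\sin^2r_0-3/\sqrt n$. Hence $w\le w_0+1$ throughout the step. It follows that $f\le Cf_0$ and $|f'|\le C\sqrt n\,f_0$.

The equations of motion give $\dot p_\theta=-\frac12\partial_\theta P$ and $\dot\theta=p_\theta/f^2$. The large derivative $\partial_\theta P$ therefore cancels in
\[
\frac{\mathrm d}{\mathrm dt}\big(p_\theta^2+f^2P\big)=\dot r\,\partial_r(f^2P).
\]
By \eqref{eq:P} and \eqref{eq:energy}, the right side is at most $Cf_0^2n^4/\omega$ in absolute value. So, during the step,
\[
p_\theta^2\ge f_0^2\Big(\frac1{n^2}-\frac{Cn^4}{\sqrt\omega}\Big)\ge\frac{f_0^2}{2n^2},\qquad
f^2\ge\frac{p_\theta^2}{3n}\ge\frac{f_0^2}{6n^3}.
\]
These bounds also show, by continuity, that the geodesic does not reach the coordinate singularity $f=0$. We have proved that the step lowers $\log f$ by at most $2\log n$.

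\medskip\noindent\textbf{Many steps.}
Start at a point with $u=\frac34$, where $\log f\ge0.7s$. Let $N\le d^{1/70}$. Since $d\le9n^{30}$, we have $N\le s/(10\log n)$. With probability $1-\mathcal O(N/n)$, condition \eqref{eq:good} holds at every step. By induction we then have $\log f\ge s/2$, and hence $u\ge\frac12$, after each of the $N$ steps. Now \eqref{eq:far} gives the total variation bound, and $W_1\ge\frac12$ for the metric $g$. After rescaling,
\[
W_1\ge\frac12\sqrt{\frac{n+1}{d-1}}\ge d^{-1/2}.\qedhere
\]
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

\subsection{The mixing exponent in terms of $\kappa$ alone}
Theorem \ref{thm:barrier} concerns a single step. Each barrier in that example uses up a fixed share of the available growth of volume, so the construction does not give a long sequence of them. We do not know whether the $\mathcal O^*(\sqrt\kappa)$ mixing bound holds without the restriction $\bar\kappa\le\kappa^{3/4}$. A proof would have to follow the walk over several steps.

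\subsection{Einstein manifolds}
The manifolds of Theorem \ref{thm:einstein} are only nearly Einstein, and the theorem caps the step length. It remains open whether the walk mixes in a dimension-free number of steps on every Einstein manifold of positive curvature.

\subsection{Approximate geodesics}
Our upper bounds count exact geodesic steps. The lower bound of Theorem \ref{thm:sphere} holds even when such steps are free to compute. The optimal total cost with an approximate geodesic oracle, such as the one in \cite{MS}, is a separate question.

\end{document}
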